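\documentclass[12pt]{article}
\usepackage[a4paper,textwidth=17cm,textheight=23cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\newtheorem{remark}[thm]{Remark}

\newcommand{\G}{\mathbb{G}}
\newcommand{\Pe}{\mathbb{P}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Sc}{\mathbb{S}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\dual}{^\vee}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}

\title{Representation type of Ulrich bundles on $\G(k,n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

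\begin{abstract}
We prove that, in characteristic zero, every Grassmannian other than a projective space or the quadric $\G(1,3)$ is Ulrich wild in its Pl\"ucker embedding and carries Ulrich bundles that are not homogeneous. On the Grassmannian of lines $\G(1,n)$, $n\ge4$, we construct stable Ulrich bundles of every rank divisible by $(n-1)(n-2)$, and we show that the least rank of an Ulrich bundle grows linearly with $n$.
\end{abstract}

\section{Introduction}

The theorems of Horrocks and Kn\"orrer (see \cite{Hor} and \cite{Kno}) describe the vector bundles without intermediate cohomology (aCM for short) on the simplest varieties: \textit{on a projective space or on a smooth quadric, an aCM bundle is a direct sum of line bundles and twisted spinor bundles.} On most other varieties no such list is possible. L.~Costa and R.~M.~Mir\'o-Roig proved in \cite{CM2} that every Grassmannian except $\Pe^n$ and $\G(1,3)$ has arbitrarily large families of indecomposable aCM bundles. D.~Faenzi and J.~Pons-Llopis showed in \cite{FP} that this wild behaviour is shared by all aCM varieties outside a short list.

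The aCM bundles whose module of sections has the largest possible number of generators are the Ulrich bundles. D.~Eisenbud, F.-O.~Schreyer and J.~Weyman asked in \cite{ESW} whether they always exist, and what their least rank is. The first question has a negative answer in general (see \cite{Ang}). When they do exist, one wants to know whether they can be classified, or whether they are already wild by themselves. Wildness is known, for instance, for cubic surfaces \cite{CH}, for most Segre varieties \cite{CMP} and for many determinantal varieties \cite{KM}. It does not follow from the wildness of aCM bundles, which usually persists after all Ulrich bundles are discarded (see \cite{FMS}).

For Grassmannians, L.~Costa and R.~M.~Mir\'o-Roig classified in \cite{CM} the Ulrich bundles that are homogeneous and irreducible: \textit{there are finitely many of them, and for $k+1\le n-k$ their least rank on $\G(k,n)$ is $(n-k)^{k(k+1)/2}$.} As far as we know, the representation type of Ulrich bundles on Grassmannians has remained undetermined, and no non-homogeneous example has appeared.

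In this paper we determine it for all $k$ and $n$ (Theorem \ref{main}): \textit{if $\G(k,n)$ is neither a projective space nor $\G(1,3)$, the finite-dimensional modules over the free algebra $\K\langle x,y\rangle$ embed, exactly and fully faithfully, into its Ulrich bundles. Moreover, not all of its Ulrich bundles are homogeneous.} For lines we can say more (Theorems \ref{stable} and \ref{lower}): \textit{for $n\ge4$ and every $c\ge1$, the Grassmannian $\G(1,n)$ has stable Ulrich bundles of rank $c(n-1)(n-2)$ depending on $c^2(2n^3-9n^2+10n-4)+1$ moduli, and every nonzero Ulrich bundle on it has rank greater than $(1-1/\sqrt2)\,n$.} Since rank $n-1$ occurs, this answers the second question of \cite{ESW} for $\G(1,n)$ up to a constant factor. We do not obtain the exact minimum.

The construction is as follows. On a variety of dimension $D$, being Ulrich means that $D$ consecutive twists have no cohomology. We take two Schur functors $F'$ and $F$ of the universal quotient bundle that share $D-1$ consecutive vanishings. A matrix of linear forms gives a map $F'^{\oplus a}\to F^{\oplus b}$, and if this map is bijective on global sections then its kernel has the one vanishing that was missing. The invariant theory of quivers (\cite{Kin}, \cite{DW}, \cite{SV}) shows that such matrices exist. Ulrich bundles have been described by matrices of linear forms before, on Veronese surfaces (see \cite{ESW} and \cite{CG}) and on the del Pezzo threefold of degree five (see \cite{LP}). The passage from two orthogonal objects to wildness is standard (see \cite{Rin} and \cite{FP}), and the idea of reaching stable bundles of high rank by deformation is that of \cite{CH}.

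Section 2 collects what we need about Ulrich bundles, Bott's theorem and Kronecker modules. Section 3 contains the construction, and Section 4 the main result. Section 5 deals with Grassmannians of lines. The last section discusses linear sections and what is left open.

\section{Preliminaries}

\subsection{Notation and definitions}

We work over an algebraically closed field $\K$ of characteristic zero. Fix a vector space $V$ of dimension $n+1$. We write $\G=\G(k,n)$ for the variety of quotients of $V$ of dimension $k+1$, and $\QQ$ for the universal quotient bundle. Then $\OO(1)=\det\QQ$ gives the Pl\"ucker embedding, and $\omega_\G=\OO(-n-1)$. A sheaf is \textit{acyclic} if all its cohomology groups, including $H^0$, vanish. A bundle is \textit{homogeneous} if it is isomorphic to all its translates by $GL(V)$.

\begin{notation}
We set
$$q=k+1,\qquad m=n-k,\qquad D=\dim\G=qm.$$
Since $\G(k,n)\simeq\G(n-k-1,n)$, we may take $q\le m$. Projective spaces are the case $q=1$, and $\G(1,3)$ is the case $q=m=2$. Unless otherwise stated, we therefore assume
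$$2\le q\le m\qquad\text{and}\qquad m\ge3.$$
\end{notation}

\begin{defn}
A coherent sheaf $U$ on $\G$ is \textit{Ulrich} if $U(-t)$ is acyclic for $t=1,\ldots,D$. We allow $U=0$. We say that $\G$ is \textit{strictly Ulrich wild} if there is an exact and fully faithful $\K$-linear functor from finite-dimensional $\K\langle x,y\rangle$-modules to Ulrich sheaves on $\G$.
\end{defn}

\begin{remark}\label{facts}
Let $\pi:\G\to\Pe^D$ be a finite linear projection. By Proposition 2.1 of \cite{ESW}, a sheaf $U$ is Ulrich if and only if $\pi_*U$ is a trivial bundle. We will use the following standard facts.
\begin{itemize}
\item An Ulrich sheaf $U$ is a globally generated vector bundle. It satisfies $H^i(U(t))=0$ for $i>0$ and $t\ge-i$, and $\chi(U(t))=\rk(U)\deg(\G)\binom{t+D}{D}$.
\item A map between trivial bundles on $\Pe^D$ is constant. Hence Ulrich bundles are closed under kernels and cokernels, and they form an abelian category of finite length.
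\item Ulrich bundles are semistable. A nonzero one is stable, in the sense of either Gieseker or Mumford, if and only if it has no nonzero proper Ulrich subbundle (Theorem 2.9 of \cite{CH}).
\end{itemize}
\end{remark}

\begin{lem}\label{complexes}
Let $C$ be a bounded complex of coherent sheaves on $\G$ such that $C(-t)$ has no hypercohomology for $t=1,\ldots,D$. Then all the cohomology sheaves of $C$ are Ulrich.
\end{lem}
\begin{proof}
The complex $\pi_*C$ is right orthogonal to $\OO(1),\ldots,\OO(D)$. By Beilinson's theorem \cite{Bei}, the collection $\OO,\OO(1),\ldots,\OO(D)$ is full and exceptional on $\Pe^D$. So $\pi_*C$ is quasi-isomorphic to a direct sum of shifts of $\OO$. As $\pi_*$ is exact, it takes each cohomology sheaf of $C$ to a trivial bundle.
\end{proof}

\subsection{Bott's theorem}

We need Bott's theorem only for Schur functors of $\QQ$ (see Corollary 4.1.9 of \cite{Wey}).

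\begin{prop}\label{bott}
Let $\nu_1\ge\ldots\ge\nu_q$ be integers and set $p_i=\nu_i+q-i$. If some $p_i$ lies in $[-m,-1]$, then $\Sc_\nu\QQ$ is acyclic. Otherwise its cohomology is concentrated in degree $m\cdot\#\{i: p_i<-m\}$. It is then the irreducible representation of $GL(V)$ whose highest weight is obtained by sorting $(p_1,\ldots,p_q,-1,\ldots,-m)$ in decreasing order and subtracting $(q-1,q-2,\ldots,-m)$.
\end{prop}

In particular $H^0(\Sc_\nu\QQ)$ equals $\Sc_\nu V$ if $\nu_q\ge0$, and it vanishes otherwise. Twisting by $\OO(t)$ adds $t$ to every $p_i$.

\begin{notation}
Consider the partitions
$$\lambda=\big((q-1)(m-1),\ldots,2(m-1),m-1,0\big),\qquad \lambda'=\lambda-(1,0,\ldots,0),$$
and put
$$F=\Sc_\lambda\QQ,\qquad F'=\Sc_{\lambda'}\QQ,\qquad M=\Sc_\lambda V,\qquad M'=\Sc_{\lambda'}V,\qquad \rho=\frac{\dim M}{\dim M'}.$$
Both bundles are globally generated. The bundle $F$ is the one of least rank in the list of \cite{CM}.
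\end{notation}

\begin{lem}\label{pair}
The bundles $F$ and $F'$ have the following properties.
\begin{description}
\item[(i)] $H^0(F)=M$, $H^0(F')=M'$, and neither bundle has higher cohomology.
\item[(ii)] $F(-t)$ is acyclic for $1\le t\le D$, and $F'(-t)$ is acyclic for $1\le t\le D-1$.
\item[(iii)] $\End(F)=\End(F')=\K$, $\Hom(F,F')=0$ and $\Hom(F',F)=V$.
\item[(iv)] $\Ext^1(F_1,F_2)=\Ext^2(F_1,F_2)=0$ for all $F_1,F_2\in\{F,F'\}$.
\item[(v)] $\rk F=m^{\binom q2}$ and $\displaystyle\rho=\frac q{q-1}\cdot\frac{\rk F}{\rk F'}=\frac q{q-1}\prod_{d=1}^{q-1}\frac{dm}{dm-1}$.
\item[(vi)] $\rho>1$ and $n+1-\rho-\rho^{-1}>3/2$.
\end{description}
\end{lem}
\begin{proof}
Part (i) is immediate from Proposition \ref{bott}. For $F$ we have $p_i=(q-i)m$. For $F'$ the only change is $p_1=(q-1)m-1$. The twist by $\OO(-t)$ is acyclic when $t$ lies in one of the intervals $[p_i+1,p_i+m]$, and this gives (ii).

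The bundle $F_1\dual\otimes F_2$ is a direct sum of bundles $\Sc_\nu\QQ$. Its cohomology therefore lives in degrees divisible by $m\ge3$, which proves (iv). In this sum, $\nu_1+\ldots+\nu_q$ equals $0$ if $F_1=F_2$, it equals $-1$ for $F\dual\otimes F'$, and it equals $1$ for $(F')\dual\otimes F$. Only summands with $\nu_q\ge0$ have sections. In the first case this leaves $\OO$, which occurs once by Schur's lemma. In the second it leaves nothing. In the third it leaves $\QQ$, which occurs once by Pieri's rule. This proves (iii).

By Weyl's formula, the rank of $\Sc_\nu\QQ$ is $\prod_{i<j}(p_i-p_j)/(j-i)$. When $\nu_q\ge0$, the dimension of $\Sc_\nu V$ is this rank times $\prod_i(p_i+1)\cdots(p_i+m)$, up to a factor independent of $\nu$. Part (v) follows, and it shows that $\rho>1$.

If $q=2$, then $\rho=2m/(m-1)\le3$ and $n+1\ge5$, so $n+1-\rho-\rho^{-1}\ge5/3$. If $q\ge3$, each factor in (v) is at most $q/(q-1)$, because $m\ge q$. Hence $\rho\le(q/(q-1))^q\le27/8$. Since $n+1\ge6$, we get $n+1-\rho-\rho^{-1}>13/8$.
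\end{proof}

\subsection{Kronecker modules}

\begin{defn}
A \textit{Kronecker module} of \textit{type} $(a,b)$ is a triple $N=(A,B,\varphi)$, where $A$ and $B$ are vector spaces of dimensions $a$ and $b$, and $\varphi:A\to B\otimes V$ is linear. A morphism to $N_1=(A_1,B_1,\varphi_1)$ is a pair of linear maps $\alpha:A\to A_1$, $\beta:B\to B_1$ with $(\beta\otimes1)\varphi=\varphi_1\alpha$.
\end{defn}

These are the representations of the quiver with two vertices and $n+1$ parallel arrows. They form an abelian category, and there is an exact sequence
\begin{equation}\label{ringel}
\begin{split}
0\to\Hom(N,N_1)&\to\Hom(A,A_1)\oplus\Hom(B,B_1)\\
&\to\Hom(A,B_1\otimes V)\to\Ext^1(N,N_1)\to0
\end{split}
\end{equation}
whose middle map is $(\alpha,\beta)\mapsto(\beta\otimes1)\varphi-\varphi_1\alpha$. The class of $\psi\in\Hom(A,B_1\otimes V)$ is the extension with matrix $\left(\begin{smallmatrix}\varphi_1&\psi\\0&\varphi\end{smallmatrix}\right)$.

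\begin{prop}\label{king}
Let $L'$ and $L$ be nonzero finite-dimensional vector spaces, and let $\mu:V\otimes L'\to L$ be a linear map such that
$$\frac{\dim\mu(V\otimes W)}{\dim W}\ge\frac{\dim L}{\dim L'}\qquad\text{for every subspace }0\ne W\subset L'.$$
Then there is a nonzero Kronecker module $(A,B,\varphi)$ for which the following composition is bijective:
$$A\otimes L'\xrightarrow{\ \varphi\otimes1\ }B\otimes V\otimes L'\xrightarrow{\ 1\otimes\mu\ }B\otimes L.$$
\end{prop}
\begin{proof}
The hypothesis says that $\mu$ is a semistable representation of the quiver. By Proposition 3.1 of \cite{Kin}, some semi-invariant of nonzero weight does not vanish at $\mu$. By the main theorem of \cite{DW} or \cite{SV}, the semi-invariants of this quiver are spanned by the determinants of the above compositions, regarded as functions of $\mu$.
\end{proof}

\section{Ulrich bundles from Kronecker modules}

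Lemma \ref{pair}(iii) provides a $GL(V)$-equivariant map $V\otimes F'\to F$. Let $\mu:V\otimes M'\to M$ be the induced map on global sections. It is nonzero because $F'$ is globally generated, and hence it is surjective because $M$ is irreducible. A Kronecker module $N=(A,B,\varphi)$ is now the same thing as a map of vector bundles
$$\Phi_N:A\otimes F'\longrightarrow B\otimes F.$$
On global sections it induces $\theta_N=(1\otimes\mu)(\varphi\otimes1):A\otimes M'\to B\otimes M$.

\begin{defn}
We say that $N$ is \textit{admissible} if $\theta_N$ is bijective. Its type $(a,b)$ then satisfies $a=\rho b$.
\end{defn}

\begin{lem}\label{admissible}
There exist nonzero admissible modules. Admissible modules are closed under extensions, and under kernels, images and cokernels of morphisms between them.
\end{lem}
\begin{proof}
Let $\sigma$ be the minimum of $\dim\mu(V\otimes W)/\dim W$ over all nonzero subspaces $W\subset M'$. The function $f(W)=\dim\mu(V\otimes W)-\sigma\dim W$ is nonnegative, and it satisfies
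$$f(W_1+W_2)+f(W_1\cap W_2)\le f(W_1)+f(W_2).$$
So there is a largest subspace on which $f$ vanishes. This subspace is nonzero and $GL(V)$-invariant, and therefore it is $M'$. Since $\mu$ is surjective, we get $\sigma=\rho$, and Proposition \ref{king} gives a nonzero admissible module.

The source and the target of $\theta_N$ are exact functors of $N$. Thus, if two terms of a short exact sequence are admissible, so is the third. If $I$ is the image of a morphism of admissible modules, then $\theta_I$ is surjective because $I$ is a quotient of the source, and injective because $I$ is a submodule of the target. The remaining assertions follow.
\end{proof}

\begin{thm}\label{functor}
Let $N$ be admissible of type $(a,b)$. Then $\Phi_N$ is surjective, and
$$U(N):=(\ker\Phi_N)(1)$$
is an Ulrich bundle of rank $b\,m^{\binom q2}/(q-1)$. The functor $N\mapsto U(N)$ is exact and fully faithful on admissible modules. Moreover,
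\begin{equation}\label{ext}
\dim\Ext^1(U(N),U(N))=(n+1)ab-a^2-b^2+\dim\End(N).
\end{equation}
\end{thm}
\begin{proof}
Regard $\Phi_N$ as a complex $C$ with two terms. The complex $C(-t)$ has no hypercohomology for $t=0$ by admissibility and Lemma \ref{pair}(i), and none for $1\le t\le D-1$ by Lemma \ref{pair}(ii). Applying Lemma \ref{complexes} to $C(1)$, we see that the kernel and the cokernel of $\Phi_N$ become Ulrich after a twist by $\OO(1)$. In particular the cokernel has no global sections. It is also a quotient of the globally generated bundle $B\otimes F$, so it is zero. With $E=\ker\Phi_N$, we obtain an exact sequence
\begin{equation}\label{def}
0\longrightarrow E\longrightarrow A\otimes F'\longrightarrow B\otimes F\longrightarrow0.
\end{equation}
By Lemma \ref{pair}(v), the rank of $E$ is $\rho b\rk F'-b\rk F=b\rk F/(q-1)$. The functor is exact by the snake lemma.

Now apply $\Hom(-,F')$ and $\Hom(-,F)$ to \eqref{def}. By Lemma \ref{pair}(iii) and (iv),
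\begin{equation}\label{homs}
\Hom(E,F')=A^*,\qquad\Ext^1(E,F')=0,\qquad\dim\Hom(E,F)=(n+1)a-b.
\end{equation}
Let $N_1$ be another admissible module and let $E_1=\ker\Phi_{N_1}$. By the first equality in \eqref{homs}, any map $E\to E_1\subset A_1\otimes F'$ is the restriction of $\alpha\otimes1$ for a unique $\alpha:A\to A_1$. The map induced on the quotients is $\beta\otimes1$ for a unique $\beta:B\to B_1$, since $\End(F)=\K$. The equality $(\beta\otimes1)\Phi_N=\Phi_{N_1}(\alpha\otimes1)$ says precisely that $(\alpha,\beta)$ is a morphism of Kronecker modules. Hence the functor is fully faithful.

Finally, \eqref{def} and \eqref{homs} give an exact sequence
$$0\to\End(E)\to A\otimes\Hom(E,F')\to B\otimes\Hom(E,F)\to\Ext^1(E,E)\to0,$$
and \eqref{ext} follows by counting dimensions.
\end{proof}

The class of bundles $U(N)$ is closed under small deformations. We will use this in Section 5.

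\begin{prop}\label{open}
Let $T$ be a smooth affine curve with a point $0$, and let $\mathcal U$ be a coherent sheaf on $\G\times T$, flat over $T$. Suppose that $\mathcal U_0\simeq U(N)$ with $N$ admissible. Then, for all $s$ in a neighbourhood of $0$, we have $\mathcal U_s\simeq U(N_s)$ for an admissible module $N_s$ of the same type as $N$.
\end{prop}
\begin{proof}
We shrink $T$ around $0$ whenever necessary. In particular we may assume that $\mathcal E=\mathcal U(-1)$ is locally free. By \eqref{def} and Lemma \ref{pair}(iv), we have $H^2(F\dual\otimes\mathcal E_0)=0$. By cohomology and base change, the restriction
$$H^1(\G\times T,F\dual\otimes\mathcal E)\longrightarrow H^1(\G,F\dual\otimes\mathcal E_0)$$
is then surjective. So \eqref{def} is the restriction of an extension
$$0\to\mathcal E\to\mathcal M\to B\otimes F\to0$$
on $\G\times T$. Similarly, $H^1((F')\dual\otimes\mathcal M_0)=0$, so the isomorphism $A\otimes F'\to\mathcal M_0$ extends to a map $A\otimes F'\to\mathcal M$. This map is an isomorphism over a neighbourhood of $0$. Thus $\mathcal E_s=\ker\Phi_{N_s}$ for a family of Kronecker modules $N_s$ that equals $N$ at $0$. Admissibility is an open condition, so we are done.
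\end{proof}

\section{Main result}

\subsection{Lemmas on minimal modules}

Let $(a_0,b_0)$ be the smallest type of a nonzero admissible module. We call an admissible module of this type \textit{minimal}, and we set
$$e=(n+1)a_0b_0-a_0^2-b_0^2=a_0b_0\,(n+1-\rho-\rho^{-1}).$$
Since $a_0>b_0\ge1$, Lemma \ref{pair}(vi) gives $e>3$.

\begin{lem}\label{minimal}
There are infinitely many isomorphism classes of minimal modules. If $N_1$ and $N_2$ are minimal and not isomorphic, then
$$\End(N_1)=\K,\quad\Hom(N_2,N_1)=0,\quad\dim\Ext^1(N_2,N_1)=e,\quad\dim\Ext^1(N_1,N_1)=e+1.$$
\end{lem}
\begin{proof}
The admissible $\varphi$ form a nonempty open subset of $\Hom(\K^{a_0},\K^{b_0}\otimes V)$. An isomorphism class is an orbit of $GL_{a_0}\times GL_{b_0}$, so it has codimension at least $e>0$. This proves the first assertion.

By Lemma \ref{admissible}, the image of a morphism between minimal modules is admissible. Such a morphism is therefore zero or an isomorphism. This gives the spaces of morphisms, as $\K$ is algebraically closed. The dimensions of the spaces of extensions follow from \eqref{ringel}.
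\end{proof}

For $g\in GL(V)$ we write $N^g=(A,B,(1\otimes g)\varphi)$. Since the map $V\otimes F'\to F$ is equivariant, $N^g$ is admissible whenever $N$ is, and $U(N^g)$ is a translate of $U(N)$.

\begin{lem}\label{moves}
There exist an indecomposable admissible module $N'$ and an element $g\in GL(V)$ such that $(N')^g\not\simeq N'$.
\end{lem}
\begin{proof}
Let $g$ be diagonal with the $(n+1)$-th roots of unity as its eigenvalues. Then $g^{n+1}=1$ and $\tr g=\tr g^2=0$. Assume that the statement fails for this $g$, and let $N=(A,B,\varphi)$ be minimal. There are then automorphisms $\alpha$ of $A$ and $\beta$ of $B$ with $(\beta\otimes g)\varphi=\varphi\alpha$. The pair $(\alpha^{n+1},\beta^{n+1})$ is an automorphism of $N$, hence a scalar. After rescaling $(\alpha,\beta)$, we may assume that it is the identity.

Consider the sequence \eqref{ringel} with $N_1=N$. Conjugation by $(\alpha,\beta)$ on its second term and the map $\psi\mapsto(\beta\otimes g)\psi\alpha^{-1}$ on its third term are compatible. They induce the identity on $\End(N)=\K$ and an operator $\tau$ of finite order on $\Ext^1(N,N)$. All the traces involved lie in a cyclotomic field, which we embed in $\mathbb C$. Since $\tr g=\tr g^2=0$, we obtain
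\begin{equation}\label{trace}
\tr\tau^j=1-|\tr\alpha^j|^2-|\tr\beta^j|^2\le1\qquad\text{for }j=1,2.
\end{equation}

For $0\ne\psi\in\Ext^1(N,N)$, let $N_\psi$ be the corresponding extension. Its only nonzero proper admissible submodule is the given copy of $N$, because any other would map isomorphically onto the quotient and split the extension. In particular $N_\psi$ is indecomposable. The pair $(\alpha\oplus\alpha,\beta\oplus\beta)$ identifies $(N_\psi)^g$ with $N_{\tau\psi}$, so our assumption gives $N_\psi\simeq N_{\tau\psi}$. Such an isomorphism preserves the submodule $N$, and it acts by scalars on this submodule and on the quotient. Hence $\tau\psi$ is proportional to $\psi$.

As this holds for every $\psi$, the operator $\tau$ is multiplication by a root of unity. By \eqref{trace} this root of unity is real, so $\tau^2=1$. Then $\tr\tau^2=e+1>1$, which contradicts \eqref{trace}.
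\end{proof}

\subsection{The representation type}

In the next statement we drop the standing assumptions on $k$ and $n$.

\begin{thm}\label{main}
Consider the Grassmannian $\G(k,n)$, with $0\le k<n$, in its Pl\"ucker embedding.
\begin{description}
\item[(a)] If it is a projective space or $\G(1,3)$, it has respectively one or two indecomposable Ulrich bundles.
\item[(b)] In every other case it is strictly Ulrich wild. In particular it has families of arbitrarily large dimension of pairwise non-isomorphic Ulrich bundles with only scalar endomorphisms. It also has indecomposable Ulrich bundles that are not homogeneous.
\end{description}
\end{thm}
\begin{proof}
Part (a) is known: the bundles are $\OO$ on a projective space and the two spinor bundles on $\G(1,3)$ (see \cite{Hor} and \cite{Kno}).

For (b), choose non-isomorphic minimal modules $N_i=(A_i,B_i,\varphi_i)$, $i=1,2$. By Lemma \ref{minimal}, there are $\psi_0,\psi_1,\psi_2\in\Hom(A_2,B_1\otimes V)$ whose classes in $\Ext^1(N_2,N_1)$ are linearly independent. Given a finite-dimensional $\K\langle x,y\rangle$-module $W$, let $N(W)$ be the Kronecker module with spaces $(A_1\oplus A_2)\otimes W$ and $(B_1\oplus B_2)\otimes W$ and with matrix
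$$\begin{pmatrix}\varphi_1\otimes1&\ \psi_0\otimes1+\psi_1\otimes x+\psi_2\otimes y\\0&\varphi_2\otimes1\end{pmatrix}.$$
It is an extension of $N_2\otimes W$ by $N_1\otimes W$, so it is admissible. The functor $W\mapsto N(W)$ is clearly exact and faithful.

To see that it is full, take a morphism $N(W)\to N(W')$. Since $\Hom(N_1,N_2)=0$, it maps $N_1\otimes W$ to $N_1\otimes W'$. Since $\End(N_i)=\K$, it induces maps $1\otimes f_1$ on the submodules and $1\otimes f_2$ on the quotients, for some linear maps $f_1,f_2:W\to W'$. Since $\Hom(N_2,N_1)=0$, it is determined by $f_1$ and $f_2$. Comparing extension classes in $\Ext^1(N_2,N_1)\otimes\Hom(W,W')$, we get
$$\psi_0\otimes(f_1-f_2)+\psi_1\otimes(f_1x-xf_2)+\psi_2\otimes(f_1y-yf_2)=0.$$
Hence $f_1=f_2$, and this map is a homomorphism of $\K\langle x,y\rangle$-modules that induces the given morphism.

By Theorem \ref{functor}, the functor $W\mapsto U(N(W))$ is exact and fully faithful, so $\G(k,n)$ is strictly Ulrich wild. The simple modules of dimension $w$ depend on $w^2+1$ parameters, and they give the families in the statement. Finally, let $N'$ and $g$ be as in Lemma \ref{moves}. By full faithfulness, $U(N')$ is indecomposable and is not isomorphic to its translate $U((N')^g)$.
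\end{proof}

\section{The Grassmannian of lines}

In this section $\G=\G(1,n)$ with $n\ge4$. Thus
$$m=n-1,\qquad D=2m,\qquad F=S^{m-1}\QQ,\qquad F'=S^{m-2}\QQ,\qquad\rho=\frac{2m}{m-1},$$
and we may take $\mu$ to be the multiplication $V\otimes S^{m-2}V\to S^{m-1}V$. We have $\QQ\dual=\QQ(-1)$ and $S^j\QQ\otimes\QQ=S^{j+1}\QQ\oplus S^{j-1}\QQ(1)$ for $j\ge1$. By Proposition \ref{bott},
\begin{equation}\label{sym}
S^j\QQ(-t)\text{ is acyclic for }t\in[1,m]\cup[j+2,j+m+1],
\end{equation}
while $S^m\QQ(-m-1)$ has one-dimensional cohomology, concentrated in degree $m$.

\subsection{The cohomology of $U\otimes\QQ$}

Both theorems of this section rest on the following invariants of an arbitrary Ulrich bundle $U$:
$$P_i(U)=H^i(U\otimes\QQ(-i-1)),\qquad w_i(U)=\binom{2m}{i}\dim P_i(U)\qquad(0\le i\le2m).$$
By Serre duality, $U^\dagger=U\dual(m-1)$ is again Ulrich, and
\begin{equation}\label{serre}
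H^i(U\otimes\QQ(t))^*\simeq H^{2m-i}(U^\dagger\otimes\QQ(-t-2m-2)).
\end{equation}
In particular $w_i(U)=w_{2m-i}(U^\dagger)$.

\begin{lem}\label{exact}
For $0\le i\le2m$ and $U$ Ulrich, the bundle $U\otimes\QQ(-i-1)$ has cohomology only in degree $i$. Consequently $P_i$ is an exact functor on Ulrich bundles.
\end{lem}
\begin{proof}
For $1\le j\le m-1$, two Eagon--Northcott complexes glue into an exact sequence
$$0\to L_m\to\ldots\to L_1\to L_0\to S^j\QQ\to0,$$
where
$$L_s=\textstyle\bigwedge^{s+1}V\otimes S^{j-1-s}\QQ\quad(0\le s<j),\qquad
L_{j+l}=\bigwedge^{m-j-l}V^*\otimes S^l\QQ(-l-1)\quad(0\le l\le m-j).$$
This sequence is given in Section 4.2 of \cite{AT}, and it is a case of the complexes of \cite{Fon}. Each $L_s$ is a sum of copies of some $S^l\QQ(-u)$ with $0\le l\le m-1$ and $0\le u\le s$.

We claim that $H^h(U\otimes S^j\QQ(t))=0$ for $h>0$, $t\ge-h$ and $0\le j\le m-1$. We use descending induction on $h$ and, for fixed $h$, ascending induction on $j$. The case $h>2m$ is trivial, and the case $j=0$ is in Remark \ref{facts}. For $j\ge1$ it is enough to show that $H^{h+s}(U\otimes L_s(t))=0$ for all $s$. For $s=0$ this holds by the induction on $j$. For $s>0$ it holds by the induction on $h$, because $t-u\ge-h-s$. This proves the claim.

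Taking $j=1$ gives $H^h(U\otimes\QQ(-i-1))=0$ for $h>i$. The same statement for $U^\dagger$, together with \eqref{serre}, gives the vanishing for $h<i$.
\end{proof}

\begin{prop}\label{moments}
Let $U$ be an Ulrich bundle of rank $r$, and let $\delta=\binom{2m}{m}/(m+1)$. Then
$$\sum_{i=0}^{2m}w_i(U)=2r\delta\qquad\text{and}\qquad\sum_{i=0}^{2m}(i-m)^2\,w_i(U)=m(m-1)\,r\delta.$$
In particular, if $U\ne0$, then $P_i(U)\ne0$ for some $i$ with $(i-m)^2\le m(m-1)/2$. Any such $i$ satisfies $2\le i\le2m-2$.
\end{prop}
\begin{proof}
The polynomial $p(t)=\chi(U\otimes\QQ(t))$ has degree at most $2m$, and $p(-i-1)=(-1)^i\dim P_i(U)$ by Lemma \ref{exact}. Lagrange interpolation gives
$$\frac{(2m)!\,p(t)}{(t+1)(t+2)\cdots(t+2m+1)}=\sum_{i=0}^{2m}\frac{w_i(U)}{t+i+1}.$$
Expand both sides in powers of $z=(t+m+1)^{-1}$. The two sums in the statement are the coefficients of $z$ and $z^3$. They are therefore fixed linear combinations of the coefficients of $t^{2m}$, $t^{2m-1}$ and $t^{2m-2}$ in $p(t)$.

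A nonzero section of $\QQ$ vanishes on a subvariety $Z\simeq\G(1,n-1)$ of codimension two. Its Koszul complex gives
$$p(t)=\chi(U(t))+\chi(U(t+1))-\chi(U|_Z(t+1)).$$
By Remark \ref{facts}, the first two terms are $r$ times polynomials independent of $U$. The last one has leading term $r\deg(Z)\,t^{2m-2}/(2m-2)!$. So both sums are $r$ times constants, and it suffices to check the formulas for $U=F$, which has rank $m$.

We have $F\otimes\QQ=S^m\QQ\oplus S^{m-2}\QQ(1)$ and $F^\dagger\simeq F$. By \eqref{sym}, the only nonzero $w_i(F)$ are
$$w_m(F)=\binom{2m}{m}=(m+1)\delta,\qquad w_0(F)=w_{2m}(F)=\dim S^{m-2}V=\binom{2m-1}{m+1}=\frac{m-1}{2}\,\delta.$$
The two sums are then $2m\delta$ and $m^2(m-1)\delta$, as required.

For $U\ne0$, the mean of $(i-m)^2$ with respect to the nonnegative weights $w_i(U)$ is thus $m(m-1)/2$. This number is less than $(m-1)^2$ because $m\ge3$, and the last assertions follow.
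\end{proof}

\begin{lem}\label{PofUN}
Let $N=(A,B,\varphi)$ be admissible. Then $P_{m+1}(U(N))$ is naturally isomorphic to $B\otimes H^m(S^m\QQ(-m-1))$. Moreover, $P_{m+1}$ is nonzero on every nonzero Ulrich subbundle or Ulrich quotient of $U(N)$.
\end{lem}
\begin{proof}
Let $2\le i\le2m-2$, and tensor \eqref{def} with $\QQ(-i)$. By \eqref{sym}, the bundle
$$F'\otimes\QQ(-i)=S^{m-1}\QQ(-i)\oplus S^{m-3}\QQ(1-i)$$
is acyclic. In $F\otimes\QQ(-i)=S^m\QQ(-i)\oplus S^{m-2}\QQ(1-i)$, the second summand is acyclic, and so is the first unless $i=m+1$. This gives the isomorphism. It also shows that $P_i(U(N))=0$ for the other $i$ in this range. By Lemma \ref{exact}, these vanishings pass to Ulrich subbundles and quotients, and Proposition \ref{moments} completes the proof.
\end{proof}

\subsection{Stable bundles}

For lines the minimal modules can be exhibited. We regard $\varphi$ as a $b\times a$ matrix of linear forms over the polynomial ring $R=\operatorname{Sym}V$, which has $m+2$ variables. Then $\theta_N$ is the part of degree $m-1$ of the map $\varphi:R(-1)^a\to R^b$.

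\begin{lem}\label{boundary}
We have $(a_0,b_0)=(2m,m-1)$, and hence $e=2n^3-9n^2+10n-4$. Every $(m-1)\times2m$ matrix of linear forms that has rank $m-1$ at all points of $\Pe^n$ is admissible.
\end{lem}
\begin{proof}
Let $N$ be a nonzero admissible module of type $(a,b)$. Since $a>b$, Cramer's rule gives a nonzero vector in the kernel of $\varphi$ whose entries are forms of a common degree at most $b$. If $b\le m-2$, a multiple of this vector lies in $A\otimes S^{m-2}V$, which contradicts the injectivity of $\theta_N$. Thus $b\ge m-1$.

For a matrix as in the statement, the ideal of maximal minors has codimension $m+2=a-b+1$. So the Buchsbaum--Rim complex is exact (Theorem A2.10 of \cite{Eis}), and the kernel of $\varphi$ is generated in degree $b+1=m$. Hence $\theta_N$ is injective. It is then bijective, because $a=\rho b$.

Such matrices exist. Identify $V$ with $S^{m+1}\K^2$, and take
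\begin{equation}\label{schw}
A=S^{2m-1}\K^2,\qquad B=S^{m-2}\K^2,
\end{equation}
with $\varphi$ dual to the multiplication of binary forms $B^*\otimes V^*\to A^*$. This is the matrix that defines Schwarzenberger's bundles \cite{Sch}. It has rank $m-1$ everywhere, since multiplication by a nonzero binary form is injective.
\end{proof}

\begin{lem}\label{first}
Let $N_0$ be the minimal module \eqref{schw}. Then $U_0=U(N_0)$ is stable.
\end{lem}
\begin{proof}
The group $SL_2$ acts on $\G$ through $V$, and $U_0$ is $SL_2$-linearized. Let $U'\subset U_0$ be the sum of all the stable Ulrich subbundles. It is a nonzero invariant Ulrich subbundle. By Lemmas \ref{exact} and \ref{PofUN}, $P_{m+1}(U')$ is a nonzero invariant subspace of $P_{m+1}(U_0)\simeq B$. As $B$ is irreducible, we get $P_{m+1}(U_0/U')=0$, and Lemma \ref{PofUN} gives $U'=U_0$. So $U_0$ is a direct sum of stable bundles. There is only one summand, because $\End(U_0)=\End(N_0)=\K$.
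\end{proof}

\begin{thm}\label{stable}
Let $n\ge4$ and $c\ge1$. For a general Kronecker module $N$ of type $(2c(n-1),c(n-2))$, the bundle $U(N)$ is a stable Ulrich bundle of rank $c(n-1)(n-2)$ on $\G(1,n)$. These bundles form a dense subset of a generically smooth, unirational component of the moduli space of stable bundles. The dimension of this component is
$$c^2(2n^3-9n^2+10n-4)+1.$$
\end{thm}
\begin{proof}
Put $(a,b)=(ca_0,cb_0)$, and let $\Omega\subset\Hom(\K^a,\K^b\otimes V)$ be the open set of admissible modules. It contains $N_0^{\oplus c}$. By Theorem \ref{functor}, the bundles $U(N)$ form a family over $\Omega$ of Ulrich bundles of rank $bm=c(n-1)(n-2)$.

We first check that a general $N$ has no nonzero proper admissible submodule. Write $(a,b)=(a',b')+(a'',b'')$ with $a'=\rho b'$ and $b',b''>0$. A pair of subspaces of dimensions $(a',b')$ depends on $a'a''+b'b''$ parameters, and being a submodule imposes $(n+1)a'b''$ independent linear conditions on $\varphi$. So the modules with a submodule of type $(a',b')$ form a closed set of codimension at least
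$$(n+1)a'b''-a'a''-b'b''=\rho\,b'b''\,(n+1-\rho-\rho^{-1})>0.$$

Now suppose that no $U(N)$ with $N\in\Omega$ is stable. Then each of them has a nonzero Ulrich quotient of smaller rank. Only finitely many Hilbert polynomials can occur for these quotients, and the corresponding relative Quot schemes are projective over $\Omega$. As $\Omega$ is irreducible, an irreducible component of one of them surjects onto $\Omega$. In this component we choose an irreducible curve through a point over $N_0^{\oplus c}$ and a general point. After normalizing, we obtain a smooth affine curve $T$ with a point $0$, a family $N(s)$ of admissible modules, and a flat family of quotients $U(N(s))\to\mathcal U_s$. Here $N(0)=N_0^{\oplus c}$, and $N(s)$ has no nonzero proper admissible submodule for general $s$.

The sheaf $\mathcal U_0$ is a quotient of $U_0^{\oplus c}$ with the same reduced Hilbert polynomial. Since $U_0$ is stable by Lemma \ref{first}, we have $\mathcal U_0\simeq U_0^{\oplus c'}$ with $0<c'<c$. By Proposition \ref{open}, for general $s$ we have $\mathcal U_s\simeq U(N')$ with $N'$ admissible of type $(c'a_0,c'b_0)$. By full faithfulness, the quotient map comes from a nonzero morphism $N(s)\to N'$. Its kernel is admissible and proper, and it is nonzero because $c'<c$. This is a contradiction. Hence some $U(N)$ is stable, and then so is the general one.

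On the open subset of $\Omega$ where $U(N)$ is stable we have $\End(N)=\K$. The fibres of the map from this subset to the moduli space are the orbits of $GL_a\times GL_b$, which have dimension $a^2+b^2-1$. The image therefore has dimension $(n+1)ab-a^2-b^2+1=c^2e+1$. By \eqref{ext}, this is also the dimension of the tangent space to the moduli space at each point of the image. The remaining assertions follow.
\end{proof}

\subsection{The least rank}

\begin{thm}\label{lower}
For $n\ge4$, the least rank $r$ of a nonzero Ulrich bundle on $\G(1,n)$ satisfies
$$\Big(1-\frac1{\sqrt2}\Big)\,n<r\le n-1.$$
\end{thm}
\begin{proof}
The upper bound is given by $F$, as in \cite{CM}. For the lower bound we use Le Potier's theorem \cite{LeP}: if $\mathcal A$ is an ample bundle of rank $r$ on a smooth projective variety $Y$, then $H^i(\omega_Y\otimes\mathcal A)=0$ for $i\ge r$.

Let $U$ be Ulrich of rank $r$. Take $Y=\Pe(\QQ)\subset\G\times\Pe^n$, with projection $f:Y\to\G$ and tautological line bundle $\xi$, so that $f_*\xi=\QQ$ and $\omega_Y=\xi^{-2}\otimes f^*\OO(-m-1)$. For $i\le m-1$, the bundle $\mathcal A=f^*U(m-i)\otimes\xi^3$ is ample, being a globally generated bundle tensored with an ample line bundle. We have $H^i(\omega_Y\otimes\mathcal A)=P_i(U)$. Hence $w_i(U)=0$ for $r\le i\le m-1$. The same argument for $U^\dagger$ gives $w_i(U)=0$ for $m+1\le i\le2m-r$.

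Suppose that $r\le(1-1/\sqrt2)\,n$. Then $2r<n=m+1$. The number $w_m(U)$ is a multiple of $(m+1)\delta$, and it is at most $2r\delta$ by Proposition \ref{moments}, so it vanishes too. Therefore every $i$ with $P_i(U)\ne0$ satisfies $|i-m|\ge m-r+1=n-r\ge n/\sqrt2$. This gives $(i-m)^2\ge n^2/2>m(m-1)/2$, which contradicts Proposition \ref{moments}.
\end{proof}

\section{Final remarks}

\subsection{The quadric and linear sections}

\begin{remark}
The construction also makes sense on $\G(1,3)$, where $F'=\OO$, $F=\QQ$ and $\rho=4$. The minimal module is the universal quotient map $V\otimes\OO\to\QQ$, and it produces the second spinor bundle. What fails is Lemma \ref{pair}(vi): here $e=-1$, and the minimal module does not move.
\end{remark}

\begin{prop}
Assume again that $2\le q\le m$ and $m\ge3$. Let $X$ be a smooth transverse section of $\G(k,n)$ by at most $m-2$ hyperplanes. Then $X$ is strictly Ulrich wild.
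\end{prop}
\begin{proof}
For $F_1,F_2\in\{F,F'\}$, put $\mathcal H=F_1\dual\otimes F_2$. The proof of Lemma \ref{pair} shows that $H^j(\mathcal H(-s))=0$ for $0<j<m$ and all $s$, and that $H^0(\mathcal H(-s))=0$ for $s\ge1$. The Koszul resolution of $\OO_X$ has length at most $m-2$, so it gives $H^0(\mathcal H|_X)=H^0(\mathcal H)$ and $H^1(\mathcal H|_X)=0$. These are the only groups used to prove full faithfulness in Theorem \ref{functor}. Hence $N\mapsto U(N)|_X$ is exact and fully faithful. The restriction of an Ulrich bundle to a transverse linear section is Ulrich, so we conclude as in Theorem \ref{main}.
\end{proof}

This applies, for example, to the Grassmannian of isotropic lines for a symplectic form on $V$, when $n\ge5$ is odd.

\subsection{What remains open}

For $3\le q\le m$ we have constructed large families of Ulrich bundles with only scalar endomorphisms, but we have not proved that they are stable. The proof of Theorem \ref{stable} shows that a single stable $U(N)$ would give stable Ulrich bundles of arbitrarily large rank. What is missing is a substitute for Lemma \ref{PofUN}.

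We also do not know whether the rank $(n-k)^{k(k+1)/2}$ of \cite{CM} is the least among all Ulrich bundles on $\G(k,n)$. For lines, Lemma \ref{boundary} shows that our construction cannot go below it, and Theorem \ref{lower} shows that it exceeds the true minimum by a factor of less than $2+\sqrt2$.

\end{document}
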